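\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{graphicx}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\EPA}{\textup{E-PA}^{\omega}}
\newcommand{\QFAC}{\textup{QF-AC}^{0,0}}
\newcommand{\ELPA}{\textup{E-LPA}^{\omega}_{\ell}}
\newcommand{\lAC}{\ell\textup{-AC}^{0,0}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\lto}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Par}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\forallL}{\forall^{\ell}}
\newcommand{\existsL}{\exists^{\ell}}
\newcommand{\Anti}{{\bot\!\!\!\bot}}
\newcommand{\Sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\tv}[1]{\lVert #1 \rVert}
\newcommand{\halts}[1]{#1\mathclose{\downarrow}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\wit}{wit}
\DeclareMathOperator{\lth}{lth}
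\DeclareMathOperator{\gen}{gen}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weihrauch reducibility by a single phase space]{The characterization of
Weihrauch reducibility\\ by a single phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Uftring's theorem that Weihrauch reducibility in any
system containing $\EPA+\QFAC$ amounts to the provability of an implication in a
linear version of that system. One phase space, whose antiphases are defined in
terms of the reduction itself, replaces both functional interpretations of the
original proof.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{problem} assigns a set of \emph{solutions} to each of its
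\emph{instances}. Let $P$ be a problem on Baire space whose instances and
solutions are described by formulas $A(x)$ and $B(x,y)$, and let $Q$ be described
in the same way by $C(u)$ and $D(u,v)$. Then $Q$ is \emph{Weihrauch reducible} to
$P$ if one program turns each instance $u$ of $Q$ into an instance $x$ of $P$, and
a second program turns $u$ and any solution $y$ of $x$ into a solution $v$ of $u$
(cf.~\cite{BG}). Such a reduction consults $P$ exactly once, which suggests a
comparison with the implication of linear logic.

\subsection*{Uftring's characterization}

Uftring \cite{Uft} made this comparison precise. He introduced a linear version
$\ELPA$ of Peano arithmetic in all finite types, with a predicate $\ell$ that
marks the objects available for computation. His main theorem says that $\ELPA$
proves
\begin{equation}\tag{$*$}\label{eq:star}
\forallL x\,(A(x)\lto\existsL y\,B(x,y))\lto
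\forallL u\,(C(u)\lto\existsL v\,D(u,v))
\end{equation}
if and only if $\EPA+\QFAC$ verifies a Weihrauch reduction of $Q$ to $P$.
Arbitrary classical axioms may be added on both sides.

The hard direction is to obtain the reduction. In \cite{Uft}, a first Dialectica
interpretation extracts programs with the help of a hereditary notion of
computability in all types. This settles a variant of \eqref{eq:star} with an
extra parameter, which forces the first program to halt. A second Dialectica
interpretation attaches tags to the occurrences of $\ell$, in an auxiliary
calculus with two new predicates. Finally, two phase models determine the tags, so
that \eqref{eq:star} can be converted into the variant.

\subsection*{Using phase semantics to obtain the whole reduction}

We prove the same theorem (Theorem~\ref{thm:main}) by evaluating \eqref{eq:star}
in one phase space. No functional interpretation, auxiliary calculus, or
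intermediate characterization is needed.

A phase consists of a set of classical models and a monomial in three markers: $p$
for a call to $P$, $o$ for access to the answer, and $q$ for the request to solve
$Q$. We are free to choose the antiphases, and we declare $pq$ to be one exactly if
the desired reduction exists. A few lines show that $p$ belongs to the premise of
\eqref{eq:star} and that $q$ belongs to the negation of its conclusion. If
\eqref{eq:star} is provable, soundness therefore makes $pq$ an antiphase. The
programs are uniform because they are required to work in all models at once.

We rely on two outside results: G\"odel's completeness theorem, and the continuity
of closed terms of type two (Theorem~\ref{thm:cont}), on which \cite{Uft} relies as
well. Everything else is proved below, including the soundness of phase semantics.
Unlike a Dialectica interpretation, our argument shows that the programs exist
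without describing a procedure that translates derivations into them.

\subsection*{Further literature}

Earlier proof-theoretic descriptions of Weihrauch reducibility were proposed by
Kuyper \cite{Kuy} (see the discussion in \cite{Uft}) and by Hirst and Mummert
\cite{HM}; see also Fujiwara \cite{Fuj}. We know of no proof of Uftring's theorem
other than the original one.

Phase semantics is due to Girard \cite{Gir87}, and we treat the modalities as in
\cite{Gir95}. The idea of building the desired conclusion into a phase space comes
from Okada's semantic proof of cut elimination \cite{Oka} and from Lafont's method
of recovering machine computations from provability \cite{Laf}. Avigad \cite{Avi}
uses algebraic models in a similar spirit for classical and intuitionistic logic.
Our marker $o$ descends from Uftring's tags, and our proof of the easy direction is
essentially his. The contribution of this paper is the model of
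Sections~\ref{sec:comp} and~\ref{sec:phase}.

\section{Linear Arithmetic and Associates}

We recall the systems of \cite{Uft}. The classical one is extensional Peano
arithmetic in all finite types, $\EPA$ (cf.~\cite[Chapter~3]{Koh}). Functions from
$\rho$ to $\tau$ have type $\tau(\rho)$, and $1$ stands for $0(0)$. Equality at
higher types is defined extensionally, and all formulas respect it. A formula whose
quantifiers are bounded number quantifiers is provably equivalent to an equation
$t=_0 0$. We fix a pairing function $j$ with projections $j_1,j_2$, and apply all
three pointwise at type $1$. Finite sequences
$\sigma=\langle\sigma_0,\dots,\sigma_{\lth\sigma-1}\rangle$ are coded by numbers,
$*$ is concatenation, and $\overline{z}l:=\langle z0,\dots,z(l-1)\rangle$. The
schema $\QFAC$ is
\[
\forall x^0\exists y^0A_{qf}(x,y)\to\exists Y^1\forall x^0A_{qf}(x,Yx)
\qquad\text{($A_{qf}$ quantifier-free).}
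\]

\begin{definition}[Linear logic]
Formulas are built from atoms and negated atoms by the dual pairs $1/\bot$,
$0/\top$, $\otimes/\Par$, $\oplus/\with$, $!/?$, and $\exists/\forall$. The
negation $F^\bot$ is defined by De Morgan's laws, and $F\lto G:\equiv F^\bot\Par G$.
Sequents are finite multisets of formulas. The axioms are $\vdash F,F^\bot$ (id),
$\vdash1$, and $\vdash\Delta,\top$. The rules are
\begin{gather*}
\frac{\vdash\Delta,F\quad\vdash\Theta,F^\bot}{\vdash\Delta,\Theta}\,(\mathrm{cut})
\qquad
\frac{\vdash\Delta,F\quad\vdash\Theta,G}{\vdash\Delta,\Theta,F\otimes G}
\qquad
\frac{\vdash\Delta,F,G}{\vdash\Delta,F\Par G}
\qquad
\frac{\vdash\Delta}{\vdash\Delta,\bot}\\[1ex]
\frac{\vdash\Delta,F_k}{\vdash\Delta,F_1\oplus F_2}
\qquad
\frac{\vdash\Delta,F\quad\vdash\Delta,G}{\vdash\Delta,F\with G}
\qquad
\frac{\vdash\Delta,F(t)}{\vdash\Delta,\exists xF(x)}
\qquad
\frac{\vdash\Delta,F(x)}{\vdash\Delta,\forall xF(x)}\\[1ex]
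\frac{\vdash{?\Delta},F}{\vdash{?\Delta},{!F}}
\qquad
\frac{\vdash\Delta,F}{\vdash\Delta,{?F}}\,(\mathrm{d}?)
\qquad
\frac{\vdash\Delta}{\vdash\Delta,{?F}}\,(\mathrm{w}?)
\qquad
\frac{\vdash\Delta,{?F},{?F}}{\vdash\Delta,{?F}}\,(\mathrm{c}?)
\end{gather*}
with the usual conditions on variables. Unlabelled rules are named after the symbol
they introduce. We write $F_1,\dots,F_n\vdash G$ for
$\vdash F_1^\bot,\dots,F_n^\bot,G$.
\end{definition}

\begin{definition}[$\ELPA$]
The terms are those of $\EPA$, and the atoms are $s=_0t$ and $\ell(t)$, the latter
for $t$ of any type. We call a formula \emph{classical} if it contains none of
$\ell,\oplus,\with,0,\top$ (here $0$ is the logical constant). For a formula $A$ of
$\EPA$, the classical formula $A^\bullet$ is obtained by replacing
$\lnot,\land,\lor,\to$ with $(\cdot)^\bot,\otimes,\Par,\lto$. The system $\ELPA$
adds to linear logic the axiom $\vdash A^\bullet$ for each axiom $A$ of $\EPA$, and
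the following:
\begin{description}[font=\normalfont,leftmargin=5.5em,style=sameline]
\item[($!_2$)] $N\vdash{!N}$ for classical $N$,
\item[($\ell$)] $\vdash\ell(t)$ for closed $t$,
\item[($\ell$-app)] $\ell(t),\ell(r)\vdash\ell(tr)$,
\item[($\ell$-con)] from $\vdash\Delta,\ell(t)^\bot,\ell(t)^\bot$ infer
$\vdash\Delta,\ell(t)^\bot$,
\item[($\lAC$)] $\forall x^0\exists y^0\,\alpha xy=0\vdash
\exists Y^1\bigl(\forall x^0(\alpha x(Yx)=0)\otimes{!(\ell(\alpha)\lto\ell(Y))}\bigr)$.
\end{description}
We put $\forallL xF:\equiv\forall x(\ell(x)\lto F)$ and
$\existsL xF:\equiv\exists x(\ell(x)\otimes F)$.
\end{definition}

From now on, $\Gamma$ is an arbitrary set of formulas of $\EPA$, and
\[
\TT:=\EPA+\QFAC+\Gamma,\qquad\LL:=\ELPA+\Gamma^\bullet.
\]
As usual, free variables in axioms are read universally.

\begin{lemma}\label{lem:embed}
In $\LL$, classical formulas can be weakened and contracted. If $\TT$ proves
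$A_1\land\dots\land A_n\to B$, then $\LL$ derives
$A_1^\bullet,\dots,A_n^\bullet\vdash B^\bullet$.
\end{lemma}

\begin{proof}
For classical $N$, a cut with ($!_2$) for $N^\bot$ turns $\vdash\Delta,{?N}$ into
$\vdash\Delta,N$. With (w?), (d?), and (c?), this gives weakening and contraction.
Hence all rules of the classical sequent calculus are available for formulas
$A^\bullet$, and only the axiom $\QFAC$ remains to be derived. By (w?), we can
discard the factor $!(\ell(\alpha)\lto\ell(Y))$ in ($\lAC$). This leaves choice for
the matrix $\alpha xy=0$, and $\EPA$ brings every quantifier-free matrix into that
form.
\end{proof}

\begin{definition}[Associates]
For $t,z,x$ of type $1$, the following formulas say that the program $t$ converges
on input $z$, and that its output is $x$:
\begin{align*}
\halts{t\cdot z}&:\equiv\forall n\exists l\,
  \bigl(t(\langle n\rangle*\overline{z}l)\neq0\bigr),\\
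\wit(t\cdot z,x)&:\equiv\forall n\exists l\,
  \bigl(t(\langle n\rangle*\overline{z}l)=xn+1\land
  \forall l'<l\;t(\langle n\rangle*\overline{z}l')=0\bigr).
\end{align*}
Provably, $\wit(t\cdot z,x)$ implies $\halts{t\cdot z}$ and determines $x$ uniquely.
\end{definition}

\begin{lemma}\label{lem:run}
For a closed term $t^1$ and any term $z^1$, the system $\LL$ derives
\[
\ell(z),\ (\halts{t\cdot z})^\bullet\vdash\existsL x\,\wit(t\cdot z,x)^\bullet.
\]
\end{lemma}

\begin{proof}
Let $H:=\lambda Y,n.\,j_2(Yn)$, and choose a closed term $K$ such that, provably,
\[
Kznk=0\ \leftrightarrow\ t(\langle n\rangle*\overline{z}(j_1k))=j_2k+1\land
\forall l'<j_1k\;t(\langle n\rangle*\overline{z}l')=0.
\]
Lemma~\ref{lem:embed} gives
\[
(\halts{t\cdot z})^\bullet\vdash\forall n\exists k\,Kznk=0
\qquad\text{and}\qquad
\forall n\,(Kzn(Yn)=0)\vdash\wit(t\cdot z,HY)^\bullet.
\]
By ($\ell$) and ($\ell$-app), we have $\ell(z)\vdash\ell(Kz)$ and
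$\ell(Y)\vdash\ell(HY)$. Therefore
$\ell(z),{!(\ell(Kz)\lto\ell(Y))}\vdash\ell(HY)$. Tensoring this with the second
displayed sequent and introducing the quantifiers yields
\[
\ell(z),\ \exists Y\bigl(\forall n\,(Kzn(Yn)=0)\otimes{!(\ell(Kz)\lto\ell(Y))}\bigr)
\vdash\existsL x\,\wit(t\cdot z,x)^\bullet.
\]
Now cut with ($\lAC$) for $\alpha:=Kz$, and then with the first displayed sequent.
\end{proof}

\section{Computing in All Models at Once}\label{sec:comp}

To interpret $\ell$, we need a notion of computability in all types that is closed
under application and search. It is enough to take closed terms applied to one
computable function of type $1$.

\subsection*{Semidecidable formulas}

\begin{theorem}[{\cite[Theorem~2.7.8]{Tro}; see also \cite[Section~4.1]{Xu}}]
\label{thm:cont}
For every closed term $R^{0(1)}$ there is a closed term $\omega^{0(1)}$, called a
\emph{modulus} of $R$, such that $\EPA$ proves
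\[
\forall k<\omega\gamma\;(\gamma k=\delta k)\to R\gamma=R\delta.
\]
\end{theorem}

If $R$ has further arguments of type $0$, we obtain a modulus depending on these
arguments by prefixing them to $\gamma$.

\begin{definition}[$\Sigma$-formulas]
A formula $\varphi(\gamma^1,\vec n)$ with number variables $\vec n$ is a
\emph{$\Sigma$-formula} if it is equivalent in $\EPA$ to
$\exists k^0\,R\gamma\vec nk=0$ for a closed term $R$.
\end{definition}

Quantifier-free formulas in the variables $\gamma,\vec n$ are $\Sigma$-formulas.
The class is closed under conjunction and existential number quantifiers, and, by
collection, under bounded universal quantifiers. It is also closed under
substituting $\Phi\gamma$ for $\gamma$, where $\Phi$ is a closed term.

\begin{lemma}\label{lem:finite}
For every $\Sigma$-formula $\varphi$ there is a closed term $r$ such that $\EPA$
proves the following: if $r(\overline{\gamma}l)\vec n=0$ for some $l$, then
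$\varphi(\gamma,\vec n)$; and if $\varphi(\gamma,\vec n)$, then
$r(\overline{\gamma}l)\vec n=0$ for all sufficiently large $l$.
\end{lemma}

\begin{proof}
Let $\varphi$ be given by $R$, let $\omega$ be a modulus of $R$, and let $\omega'$
be a modulus of $\omega$. Write $\sigma^\circ$ for the extension of $\sigma$ by
zeros, and choose $r$ with
\[
r\sigma\vec n=0\ \leftrightarrow\ \exists k\le\lth\sigma\;
(\omega\sigma^\circ\vec nk\le\lth\sigma\land R\sigma^\circ\vec nk=0).
\]
Let $\sigma=\overline{\gamma}l$. If $k$ witnesses the right side, then $\gamma$
agrees with $\sigma^\circ$ below $\omega\sigma^\circ\vec nk$, so
$R\gamma\vec nk=0$. Conversely, suppose $R\gamma\vec nk=0$ and
$l\ge\max(k,\omega\gamma\vec nk,\omega'\gamma\vec nk)$. Then
$\omega\sigma^\circ\vec nk=\omega\gamma\vec nk\le l$ and
$R\sigma^\circ\vec nk=R\gamma\vec nk=0$.
\end{proof}

\subsection*{Families}

Fix formulas $A(x^1)$, $B(x^1,y^1)$, $C(u^1)$, and $D(u^1,v^1)$ of $\EPA$ with no
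other free variables. We regard $\TT$ as a many-sorted first-order theory, so its
models may be nonstandard.

\begin{definition}[Families]
Let $I$ be the set of all triples $i=(\MM_i,\uu_i,\yy_i)$, where $\MM_i$ is a
countable model of $\TT$, coded on $\mathbb N$, and $\uu_i,\yy_i$ are elements of
type $1$ with $\MM_i\models C(\uu_i)$. (The case $I=\emptyset$ is allowed.) A
\emph{family} $a=(a_i)_{i\in I}$ of type $\tau$ selects an element of type $\tau$
from each $\MM_i$. For a sentence $E$ with families as parameters, put
\[
\tv{E}:=\{i\in I:\MM_i\models E\},
\]
where each parameter $a$ is read as $a_i$. We say that $E$ holds \emph{on}
$X\subseteq I$ if $X\subseteq\tv{E}$.
\end{definition}

Thus $\uu$ and $\yy$ are families, and every term with families in place of its
variables denotes a family. By choosing a witness in each model that has one, we
find for every formula $E(x)$ a family $a$ with
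\begin{equation}\label{eq:full}
\tv{\exists x\,E(x)}=\tv{E(a)}.
\end{equation}

\begin{definition}[Computable families]\label{def:comp}
Let $\gamma$ be a family of type $1$. A family $a$ of type $\tau$ is
\emph{$\gamma$-computable on} $X\subseteq I$ if there are a closed term
$\Phi^{\tau(1)}$, a family $g$ of type $1$, and a $\Sigma$-formula $\varphi$ such
that
\[
a=_\tau\Phi g\qquad\text{and}\qquad
\forall n,m\;(gn=m\leftrightarrow\varphi(\gamma,n,m))
\]
hold on $X$.
\end{definition}

Note that $\Phi$ and $\varphi$ do not depend on $i$, and that the property passes
from $X$ to its subsets.

\begin{lemma}\label{lem:comp}\mbox{}
\begin{enumerate}[label=\textup{\alph*)}]
\item Closed terms, and all $\Phi\gamma$ with $\Phi$ closed, are
$\gamma$-computable on $I$. Every family that is $\uu$-computable on $X$ is
$j(\uu,\yy)$-computable on $X$.
\item If $a^{\tau(\rho)}$ and $b^\rho$ are $\gamma$-computable on $X$, then so is
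$ab$.
\item Let $\alpha^{0(0)(0)}$ be $\gamma$-computable on $X$, and suppose that on
$X$, for all $n$, the number $Yn$ is the least $m$ with $\alpha nm=0$. Then $Y$ is
$\gamma$-computable on $X$.
\item If $a^1$ is $\gamma$-computable on $X$, then $\wit(t\cdot\gamma,a)$ holds on
$X$ for some closed term $t^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For the first claim, take $g:=\gamma$. For the second, replace
$\varphi(\gamma,n,m)$ by $\varphi(j_1\gamma,n,m)$.

b) Let $a$ and $b$ be given by $\Phi,g,\varphi$ and $\Phi',g',\varphi'$. On $X$, the
family $ab$ is the value of $\lambda h.\,\Phi(j_1h)(\Phi'(j_2h))$ at $j(g,g')$, and
the graph of $j(g,g')$ is defined by
$\exists k,k'\,(m=j(k,k')\land\varphi(\gamma,n,k)\land\varphi'(\gamma,n,k'))$.

For c) and d), let $g$ and $\varphi$ be as in Definition~\ref{def:comp}. We observe
that \emph{every $\Sigma$-formula $\psi(g,\vec n)$ is equivalent on $X$ to a
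$\Sigma$-formula in $\gamma$}. Indeed, if $r$ is the term that
Lemma~\ref{lem:finite} provides for $\psi$, then on $X$
\[
\psi(g,\vec n)\ \leftrightarrow\ \exists\sigma\,\bigl(r\sigma\vec n=0\land
\forall k<\lth\sigma\;\varphi(\gamma,k,\sigma_k)\bigr),
\]
because the second conjunct says that $\sigma$ is an initial segment of $g$.

c) Let $\alpha=\Phi g$ on $X$. There, $Yn=m$ is equivalent to
$\Phi gnm=0\land\forall k<m\;\Phi gnk\neq0$, and hence to a $\Sigma$-formula in
$\gamma$. So we can take $Y$ itself as the new $g$ and the identity as the new
$\Phi$.

d) By the observation, $an=m$ is equivalent on $X$ to a $\Sigma$-formula in
$\gamma$. Let $r$ be the term that Lemma~\ref{lem:finite} provides for this formula.
Define $t(\langle n\rangle*\sigma):=m+1$ for the least $m\le\lth\sigma$ with
$r\sigma nm=0$, and $t(\langle n\rangle*\sigma):=0$ if there is no such $m$. On $X$,
the value $t(\langle n\rangle*\overline{\gamma}l)$ is always $0$ or $an+1$, and it
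is nonzero for large $l$. The least $l$ with a nonzero value is the one required by
$\wit(t\cdot\gamma,a)$.
\end{proof}

\section{A Phase Space for Weihrauch Reductions}\label{sec:phase}

\begin{definition}[Solved and reduced sets]
A set $X\subseteq I$ is \emph{solved} if there is a family $v$ that is
$j(\uu,\yy)$-computable on $X$ and satisfies $D(\uu,v)$ on $X$. It is
\emph{reduced} if there is a family $x$ such that $x$ is $\uu$-computable on $X$,
$A(x)$ holds on $X$, and $X\cap\tv{B(x,\yy)}$ is solved.
\end{definition}

Both properties pass to subsets. Our goal is to show that $I$ is reduced.

\begin{definition}[Phases and antiphases]
A \emph{monomial} is an element of the commutative monoid generated by $o,p,q$
subject only to $oo=o$. A \emph{phase} is a pair $Xw$ of a set $X\subseteq I$ and a
monomial $w$. Phases are multiplied by $Xw\cdot Zw':=(X\cap Z)ww'$. We abbreviate
$Iw$ to $w$ and $X1$ to $X$, and call the phases $X$ \emph{pure}. The unit is the
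pure phase $I$. The set $\Anti$ of \emph{antiphases} is given by the following
table.
\[
\begin{array}{l|l}
w & Xw\in\Anti\\\hline
1 & \text{iff $X=\emptyset$}\\
oq & \text{iff $X$ is solved}\\
pq & \text{iff $X$ is reduced}\\
\text{any other monomial containing $q$} & \text{always}\\
\text{any other monomial not containing $q$} & \text{never}
\end{array}
\]
\end{definition}

Soundness will depend on only two features of this table:
\begin{enumerate}[label=(P\arabic*)]
\item The product of an antiphase and a pure phase is an antiphase.
\item The only pure antiphase is $\emptyset$, every other antiphase contains $q$,
and every phase containing $q^2$ is an antiphase.
\end{enumerate}

For sets $S,S'$ of phases, let $SS'$ be the set of products, and let
$S^\bot:=\{\mu:\mu S\subseteq\Anti\}$. This operation reverses inclusions, and we
have $S\subseteq S^{\bot\bot}$ and $S^{\bot\bot\bot}=S^\bot$. The inclusions
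$SS'\subseteq\Anti$ and $S^{\bot\bot}S'\subseteq\Anti$ are equivalent, since both
say $S'\subseteq S^\bot$. This gives the following replacement principle.
\begin{enumerate}[label=(R)]
\item In an inclusion of the form $S_1\cdots S_n\subseteq\Anti$ or
$S_1\cdots S_n\subseteq S^\bot$, any factor $S_k$ may be exchanged for
$S_k^{\bot\bot}$, and conversely.
\end{enumerate}

\begin{definition}[Semantics]
We interpret sentences of $\LL$ with families as parameters. The sentences $F$
listed below are called \emph{positive}, and every other sentence is the negation
of a positive one. We recursively define a set $\gen(F)$ of \emph{generators} for
positive $F$, and put $\Sem{F}:=\gen(F)^{\bot\bot}$ and
$\Sem{F^\bot}:=\gen(F)^\bot$:
\begin{align*}
\gen(s=_0t)&:=\{\tv{s=_0t}\}, & \gen(F\otimes G)&:=\Sem{F}\Sem{G},\\
\gen(1)&:=\{I\}, & \gen(F\oplus G)&:=\Sem{F}\cup\Sem{G},\\
\gen(0)&:=\{\,\}, & \gen(!F)&:=\{\mu\in\Sem{F}:\mu\text{ is pure}\},\\
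\gen(\ell(a))&:=\Lambda(a), & \gen(\exists xF(x))&:=\textstyle\bigcup_a\Sem{F(a)}.
\end{align*}
Here the union ranges over all families of the type of $x$, and
\[
\Lambda(a):=\{X:a\text{ is $\uu$-computable on }X\}\cup
\{Xo:a\text{ is $j(\uu,\yy)$-computable on }X\}.
\]
A sequent $\vdash F_1,\dots,F_n$ is \emph{valid} if
$\Sem{F_1}^\bot\cdots\Sem{F_n}^\bot\subseteq\Anti$ for every assignment of families
to its free variables. The empty product is $\{I\}$.
\end{definition}

For all sentences we have $\Sem{F^\bot}=\Sem{F}^\bot$ and
$\Sem{F}=\Sem{F}^{\bot\bot}$. Consequently, $F_1,\dots,F_n\vdash G$ is valid if and
only if $\Sem{F_1}\cdots\Sem{F_n}\subseteq\Sem{G}$ under every assignment. Unfolding
the definitions also gives $\Sem{\forall xF(x)}=\bigcap_a\Sem{F(a)}$, and shows that
$\mu\in\Sem{F\lto G}$ is equivalent to $\mu\Sem{F}\subseteq\Sem{G}$.

For classical $N$, we define $\tv{N}$ by erasing the modalities and reading
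$1,\bot,\otimes,\Par$ as truth, falsity, conjunction, and disjunction. In
particular, $\tv{E^\bullet}=\tv{E}$.

\begin{lemma}\label{lem:classical}
Every classical sentence $N$ satisfies $\Sem{N}=\{\tv{N}\}^{\bot\bot}$. Moreover,
$\Sem{N}$ contains every pure phase $X\subseteq\tv{N}$.
\end{lemma}

\begin{proof}
By (P1), $X\subseteq Z$ implies $X\in\{Z\}^{\bot\bot}$. So the second claim follows
from the first. Next, we show that complementary sets $X,Z\subseteq I$ satisfy
\begin{equation}\label{eq:neg}
\{X\}^\bot=\{Z\}^{\bot\bot}.
\end{equation}
Since $XZ=\emptyset$ is an antiphase, we have $Z\in\{X\}^\bot$, which gives
``$\supseteq$''. For ``$\subseteq$'', let $\mu X$ and $\nu Z$ be antiphases. We must
show that $\mu\nu$ is one as well. If $\mu$ is pure, then $\mu\subseteq Z$ by (P2),
and $\mu\nu=\mu\cdot\nu Z\in\Anti$ by (P1). The case of a pure $\nu$ is symmetric.
Otherwise both phases contain $q$, so $\mu\nu\in\Anti$ by (P2).

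Now we argue by induction on $N$. By \eqref{eq:neg}, it suffices to treat positive
sentences. Equations and $1$ are covered by the definition, and $\otimes$ by (R).
For $!N$, note that $\tv{N}\in\gen(!N)\subseteq\Sem{N}$. For $\exists xN(x)$, each
$\tv{N(a)}$ is a subset of $\tv{\exists xN(x)}$. Hence
$\Sem{N(a)}\subseteq\{\tv{\exists xN(x)}\}^{\bot\bot}$ for all $a$, and by
\eqref{eq:full} equality holds for some $a$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Every sequent derivable in $\LL$ is valid.
\end{lemma}

\begin{proof}
We use induction on the derivation. The first five cases are Girard's usual
argument. Fix an assignment, and let $S$ be the product of the sets $\Sem{G}^\bot$
over the side formulas $G$ of the conclusion.
\begin{itemize}[leftmargin=2em]
\item (id) and (cut) follow from $\Sem{F}\Sem{F}^\bot\subseteq\Anti$.

\item ($1$), ($\otimes$), ($\oplus$), ($\exists$): The principal formula $F$ is
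positive, and the premises give $S\subseteq\gen(F)\subseteq\Sem{F}$.

\item ($\bot$), ($\Par$), ($\top$), ($\with$), ($\forall$): The principal formula is
$F^\bot$ with $F$ positive. By (R), we need $S\gen(F)\subseteq\Anti$, and this is
what the premises say. For ($\forall$), we use that $S$ does not depend on the value
of the eigenvariable.

\item (d?), (w?), (c?): Again we need $S\gen(F)\subseteq\Anti$, now for
$F\equiv{!G}$. For (d?), use $\gen(!G)\subseteq\Sem{G}$. For (w?), use (P1). For
(c?), use that the generators are idempotent, so that
$\gen(F)\subseteq\gen(F)\gen(F)$.

\item ($!$): By (R), we may replace each factor of $S$ by its generators. The
resulting product consists of pure phases. By the premise it is contained in
$\Sem{F}$, and hence in $\gen(!F)$.

\item ($\ell$-con) is treated like (c?), since the phases $X$ and $Xo$ are
idempotent.

\item An axiom $E$ of $\EPA+\Gamma$ has $\tv{E}=I$, so $I\in\Sem{E^\bullet}$ by
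Lemma~\ref{lem:classical}. The same lemma gives $\Sem{N}=\Sem{!N}$ for classical
$N$, which is ($!_2$).

\item ($\ell$) and ($\ell$-app): By Lemma~\ref{lem:comp}\,a) and~b), we have
$I\in\Lambda(t)$ for closed $t$, and $\Lambda(a)\Lambda(b)\subseteq\Lambda(ab)$. Now
apply (R).

\item ($\lAC$): Let $X:=\tv{\forall x\exists y\,\alpha xy=0}$. By
Lemma~\ref{lem:classical} and (R), it suffices to show that $X$ belongs to the
interpretation of the right side. For $i\in X$, induction and $\QFAC$ provide an
element $Y_i$ of $\MM_i$ that sends each $n$ to the least $m$ with $\alpha_inm=0$.
Choose $Y_i$ arbitrarily for $i\notin X$. Then
$X\in\Sem{\forall x(\alpha x(Yx)=0)}$ by Lemma~\ref{lem:classical}.
Lemma~\ref{lem:comp}\,c) gives $X\Lambda(\alpha)\subseteq\Lambda(Y)$, so
$X\in\Sem{\ell(\alpha)\lto\ell(Y)}$ by (R). As $X$ is pure, it also lies in
$\Sem{!(\ell(\alpha)\lto\ell(Y))}$. Therefore $X=XX$ belongs to the interpretation
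of the tensor product, and hence to that of the existential formula.\qedhere
\end{itemize}
\end{proof}

\section{The Characterization}

\begin{theorem}[Uftring \cite{Uft}]\label{thm:main}
Let $\Gamma$ be any set of formulas of $\EPA$, and let $A(x^1)$, $B(x^1,y^1)$,
$C(u^1)$, $D(u^1,v^1)$ be formulas of $\EPA$ with only the indicated variables
free. Put
\[
P:\equiv\forallL x\,(A^\bullet(x)\lto\existsL y\,B^\bullet(x,y)),\qquad
Q:\equiv\forallL u\,(C^\bullet(u)\lto\existsL v\,D^\bullet(u,v)).
\]
Then the following statements are equivalent:
\begin{enumerate}[label=\textup{\alph*)}]
\item $\ELPA+\Gamma^\bullet$ derives $\vdash P\lto Q$.
\item There are closed terms $t^1$ and $s^1$ such that $\EPA+\QFAC+\Gamma$ proves
\begin{gather}
C(u)\to\halts{t\cdot u}\land\bigl(\wit(t\cdot u,x)\to A(x)\bigr),\label{eq:W1}\\
\begin{split}
&C(u)\land\wit(t\cdot u,x)\land B(x,y)\\
&\qquad\to\halts{s\cdot j(u,y)}\land\bigl(\wit(s\cdot j(u,y),v)\to D(u,v)\bigr).
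\end{split}\label{eq:W2}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the superscript $\bullet$.

``a) $\Rightarrow$ b)'': Lemma~\ref{lem:sound} gives $\Sem{P}\subseteq\Sem{Q}$. We
show that $q\in\Sem{Q}^\bot$ and $p\in\Sem{P}$.

\smallskip
\emph{The phase $q$ lies in $\Sem{Q}^\bot$.} The formula $Q^\bot$ is
$\exists u\,(\ell(u)\otimes(C(u)\otimes(\existsL v\,D(u,v))^\bot))$. We take $\uu$
for $u$. Since $I\in\Lambda(\uu)$ and $\tv{C(\uu)}=I$, it suffices to show
$q\in\Sem{\existsL v\,D(\uu,v)}^\bot$. By (R) and Lemma~\ref{lem:classical}, this
means
\[
(X\cap\tv{D(\uu,v)})\,wq\in\Anti
\qquad\text{for all families $v$ and all $Xw\in\Lambda(v)$.}
\]
If $w=1$, the table imposes no condition. If $w=o$, then $v$ witnesses that
$X\cap\tv{D(\uu,v)}$ is solved.

\smallskip
\emph{The phase $p$ lies in $\Sem{P}$.} Let $x$ be a family, let $Xw\in\Lambda(x)$,
and let $Zw'\in\Sem{\existsL y\,B(x,y)}^\bot$. By (R) and
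Lemma~\ref{lem:classical}, we have to show
\begin{equation}\label{eq:goal}
(X\cap\tv{A(x)}\cap Z)\,pww'\in\Anti.
\end{equation}
Lemma~\ref{lem:comp}\,a) gives $o\in\Lambda(\yy)$. Hence $\tv{B(x,\yy)}\,o$ belongs
to $\Sem{\existsL y\,B(x,y)}$, and so
\begin{equation}\label{eq:answer}
(Z\cap\tv{B(x,\yy)})\,ow'\in\Anti.
\end{equation}
By (P2), $w'$ contains $q$. Thus $pww'$ is a multiple of $pq$, and \eqref{eq:goal}
is automatic unless $w=1$ and $w'=q$. In that case $x$ is $\uu$-computable on $X$,
and \eqref{eq:answer} says that $Z\cap\tv{B(x,\yy)}$ is solved. So $x$ witnesses
that $X\cap\tv{A(x)}\cap Z$ is reduced, which is \eqref{eq:goal}.

\smallskip
We conclude that $pq\in\Anti$, that is, $I$ is reduced. By
Lemma~\ref{lem:comp}\,d), there are families $x,v$ and closed terms $t,s$ such that
\begin{align*}
&\wit(t\cdot\uu,x)\land A(x)&&\text{holds on $I$,}\\
&\wit(s\cdot j(\uu,\yy),v)\land D(\uu,v)&&\text{holds on $\tv{B(x,\yy)}$.}
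\end{align*}
Up to isomorphism, $I$ contains every countable model of $\TT$ with every choice of
$u$ and $y$ such that $C(u)$ holds. Since the output of an associate is unique,
\eqref{eq:W1} and \eqref{eq:W2} are true in all countable models of $\TT$. By the
completeness theorem, $\TT$ proves them.

\medskip
``b) $\Rightarrow$ a)'': Write $W$ for $\wit(t\cdot u,x)$ and $V$ for
$\existsL v\,D(u,v)$. Lemma~\ref{lem:embed} transfers each conclusion of
\eqref{eq:W1} and \eqref{eq:W2} to $\LL$, and lets us contract classical formulas
without mention. Tensoring the second conclusion of \eqref{eq:W2} with
$\ell(v)\vdash\ell(v)$ and quantifying $v$, we get
\[
C(u),\ W,\ B(x,y),\ \existsL v\,\wit(s\cdot j(u,y),v)\vdash V.
\]
We cut with Lemma~\ref{lem:run} for $s$ and $j(u,y)$, with the first conclusion of
\eqref{eq:W2}, and with $\ell(u),\ell(y)\vdash\ell(j(u,y))$. After quantifying $y$,
this gives
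\[
\ell(u),\ C(u),\ W,\ \existsL y\,B(x,y)\vdash V.
\]
Using $C(u),W\vdash A(x)$ and $\ell(x)\vdash\ell(x)$, we introduce two implications
and a universal quantifier on the left, and obtain
$\ell(u),C(u),\ell(x),W,P\vdash V$. Hence
\[
\ell(u),\ C(u),\ \existsL x\,\wit(t\cdot u,x),\ P\vdash V.
\]
Finally, we cut with Lemma~\ref{lem:run} for $t$ and $u$ and with
$C(u)\vdash\halts{t\cdot u}$, and merge the two copies of $\ell(u)$ by ($\ell$-con).
The result is $\ell(u),C(u),P\vdash V$, from which ($\Par$) and ($\forall$) yield
$\vdash P\lto Q$.
\end{proof}

\begin{remark}
The absence of weakening enters at \eqref{eq:answer}. Not even $\emptyset o$ is an
antiphase, so the answer of $P$ cannot be thrown away and has to meet the request
$q$. This is why the first program halts on every instance without a separate
argument. With weakening the theorem would fail for consistent $\TT$: if $A$ is
$0=1$ and $C,D$ are $0=0$, then $P\lto Q$ follows by discarding $P$, while
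\eqref{eq:W1} is refutable.
\end{remark}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{Avi}
J.~Avigad, \emph{Algebraic proofs of cut elimination}, Journal of Logic and
Algebraic Programming \textbf{49} (2001), 15--30.

\bibitem{BG}
V.~Brattka and G.~Gherardi, \emph{Weihrauch degrees, omniscience principles and
weak computability}, The Journal of Symbolic Logic \textbf{76} (2011), 143--176.

\bibitem{Fuj}
M.~Fujiwara, \emph{Weihrauch and constructive reducibility between existence
statements}, Computability \textbf{10} (2021), 17--30.

\bibitem{Gir87}
J.-Y. Girard, \emph{Linear logic}, Theoretical Computer Science \textbf{50} (1987),
1--101.

\bibitem{Gir95}
J.-Y. Girard, \emph{Linear logic: its syntax and semantics}, Advances in Linear
Logic, London Mathematical Society Lecture Note Series, vol.~222, Cambridge
University Press, 1995, pp.~1--42.

\bibitem{HM}
J.~L. Hirst and C.~Mummert, \emph{Using Ramsey's theorem once}, Archive for
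Mathematical Logic \textbf{58} (2019), 857--866.

\bibitem{Koh}
U.~Kohlenbach, \emph{Applied Proof Theory: Proof Interpretations and their Use in
Mathematics}, Springer, 2008.

\bibitem{Kuy}
R.~Kuyper, \emph{On Weihrauch reducibility and intuitionistic reverse mathematics},
The Journal of Symbolic Logic \textbf{82} (2017), 1438--1458.

\bibitem{Laf}
Y.~Lafont, \emph{The undecidability of second order linear logic without
exponentials}, The Journal of Symbolic Logic \textbf{61} (1996), 541--548.

\bibitem{Oka}
M.~Okada, \emph{Phase semantic cut-elimination and normalization proofs of first-
and higher-order linear logic}, Theoretical Computer Science \textbf{227} (1999),
333--396.

\bibitem{Tro}
A.~S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic
Arithmetic and Analysis}, Lecture Notes in Mathematics, vol.~344, Springer, 1973.

\bibitem{Uft}
P.~Uftring, \emph{The characterization of Weihrauch reducibility in systems
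containing $\EPA+\QFAC$}, The Journal of Symbolic Logic \textbf{86} (2021),
224--261; arXiv:2003.13331.

\bibitem{Xu}
C.~Xu, \emph{A syntactic approach to continuity of T-definable functionals},
Logical Methods in Computer Science \textbf{16} (2020), no.~1, 22:1--22:11.

\end{thebibliography}

\end{document}
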